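\documentclass[preprint,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Failure of the Kaplan-Yorke Formula for Time-Reversible Baker Maps
in Four and More Dimensions, and Their Exact Four-Dimensional Information Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hoover and Hoover reported that a linear, space-filling, time-reversible Baker Map violates the
Kaplan-Yorke formula, and they asked which maps obey it. In the plane the formula is known to be
exact, so their discrepancy cannot survive the small-bin limit. We prove that the violation is real,
and unavoidable, for maps of the same kind in $2m\ge4$ dimensions. If the most negative Lyapunov
exponent is simple and the Kaplan-Yorke dimensionality loss is at least one, the formula is wrong
for {\it every} arrangement of the panels. The cause lies at the corners of the cube, where steps
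of the equivalent random walk are forced to commute. On open sets of maps the error comes
arbitrarily close to $m-1$, which is the largest value possible. In four dimensions we show that
for almost every map these commutations are the only coincidences. Together with the recent
entropy-rate theorem for self-similar measures, this gives an explicit replacement for the
Kaplan-Yorke formula. It is an upper bound for every four-dimensional map and is exact for almost
every one. Near an equilibrium map with unequal contraction rates the original formula is recovered
almost everywhere, unless the panels stand in columns.
\end{abstract}

\maketitle

\section{Reversible Dynamics and Fractal Steady States}

Thermostatted molecular dynamics showed in the 1980s that time-reversible equations of motion can
carry a smooth phase-space density onto a fractal attractor\cite{HHP}. The natural measure of such
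an attractor's size is its information dimension $D_I$, the rate at which the entropy of bin
probabilities grows as the bins shrink. Binning is impractical in more than a few dimensions.
In its place one computes the Lyapunov exponents and uses the interpolation $D_{KY}$ proposed by
Kaplan and Yorke\cite{KY}. In simulations of heat flow the dimensionality losses obtained in this
way can be much larger than one\cite{loss}.

Hoover and Hoover\cite{HH} tested the interpolation on the simplest reversible model, the two-panel
Baker Map $N2$ of Hoover and Posch\cite{HP}. They found three different dimensions: 1.78969 by
mapping areas, about 1.7415 by following one point, and 1.7337 from the exponents. They concluded
that this linear map breaks the Kaplan-Yorke rule. They also asked for a description of the maps
that obey the rule and of those that do not.

We take up that request for the many-dimensional relatives of $N2$. Like $N2$ these maps are
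piecewise linear, one-to-one, time-reversible, and equivalent to confined random walks. Their
attractors have density arbitrarily close to every point of phase space. Sections II to IV define
the maps and recall what is known. The four new results are in Sections V to VIII. No simulations
are used.

\section{Generating Time-Reversible Baker Maps in $2m$ Dimensions}

Tile the cube $Q=[0,1]^m$ with closed rectangular panels $R_1,\dots,R_K$ having disjoint interiors.
No alignment is assumed. We require only that every side length $r_{ij}$, of panel $i$ along axis
$j$, be less than one. Let $F_i$ be the map from $Q$ onto $R_i$ that is increasing and affine in each
coordinate separately. Choose a pairing of the panels, that is, a permutation $\sigma$ with
$\sigma^2$ the identity. The Baker Map on $Q\times Q$ is
\begin{equation}
B(x,y)=\bigl(F_{\sigma(i)}^{-1}(x),\,F_i(y)\bigr)\qquad\text{for } x\in R_{\sigma(i)} .
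\end{equation}
It carries $R_{\sigma(i)}\times Q$ onto $Q\times R_i$, so it is a bijection apart from the panel
boundaries. Direct substitution gives $TBT=B^{-1}$ for $T(x,y)=(y,x)$. In the rotated coordinates
$(x+y,\,y-x)/\sqrt2$ the map $T$ reverses the momenta. The map $N2$ is the case $m=1$ with the
panels $[0,1/3]$ and $[1/3,1]$ paired to each other.

If $x$ is uniformly distributed, the successive labels $i$ are independent, with probabilities
$p_i=\mathrm{vol}\,R_{\sigma(i)}$. The variable $y$ then performs the confined random walk
$y\to F_i(y)$. The steady state, which almost every trajectory samples, is uniform in $x$.
In $y$ it is the distribution of
$$
Y=\lim_{n\to\infty}F_{\omega_1}\circ\cdots\circ F_{\omega_n}(0),
$$
where the labels $\omega_1,\omega_2,\dots$ are independent with probabilities $p_i$.
Write $H$ for Shannon entropy, $H_\delta(Y)$ for the entropy of the bin of side $\delta$ containing
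$Y$, and $L=\ln(1/\delta)$. Then
\begin{equation}
D_I=m+\lim_{\delta\to0}H_\delta(Y)/L .
\end{equation}
The limit exists\cite{FH,Young}. Our upper bounds apply directly to the upper limit and our lower
bounds to the lower limit.

The $m$ expanding Lyapunov exponents add up to $h$ and the contracting ones are $-\chi_j$, where
$$
h=-\sum_i p_i\ln p_i,\qquad \chi_j=-\sum_i p_i\ln r_{ij} .
$$
We number the axes so that $\chi_1\le\dots\le\chi_m$. The dissipation rate is
$\sum_j\chi_j-h=\sum_ip_i\ln(p_i/\mathrm{vol}\,R_i)\ge0$. It vanishes only at {\it equilibrium},
where paired panels have equal volumes.

\section{Kaplan and Yorke's Dimension and Earlier Tests of It}

Let $k$ be the smallest index with $\chi_1+\dots+\chi_k\ge h$. Interpolating the exponent sums to
zero gives
\begin{equation}
D_{KY}=m+\frac{h}{\chi_k}+\sum_{l<k}\Bigl(1-\frac{\chi_l}{\chi_k}\Bigr). \label{ky}
\end{equation}
The interpolated sum is concave, so any other choice of $k$ makes the right side at least as large.

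The equality $D_I=D_{KY}$ was shown for planar Baker Maps by Farmer, Ott, and Yorke\cite{FOY}. For
the natural measures of smooth surface maps it follows from Young's formula\cite{Young}. In higher
dimensions Jordan, Pollicott, and Simon\cite{JPS} proved it for affine random walks with sufficiently
strong contractions and almost every choice of translations. Rapaport\cite{Rap} has recently treated
diagonal walks in which different sequences of steps never give the same map on any one axis.
We shall see that our walks never satisfy this last hypothesis when $m\ge2$.

The familiar exceptions have a special structure. They include uncoupled or one-way-coupled
subsystems\cite{GH} and carpets whose rectangles line up in columns\cite{LG}. Closest to the present
work are the studies by B\'ar\'any, Szv\'ak, and Verma\cite{Bar,BS,BV} of maps that share fixed
points, including four rectangles placed in the corners of a square. They showed that commuting
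maps lower the dimension, and they computed the entropy correction for typical contraction ratios.
We use both ideas. Their ratios vary independently of one another. In a tiling the ratios and
translations are all tied to the same few cut positions, so tilings form a null set that their
almost-everywhere statements do not reach.

\section{Area-Wise and Point-Wise Dimensions in Two and Four Dimensions}

The formulas of this Section are known\cite{FOY,FH}. We derive them because the two estimates
involved are needed later.

The point $Y$ lies in the {\it level-$n$ box} $F_{\omega_1}\circ\cdots\circ F_{\omega_n}(Q)$. The
level-$n$ boxes tile $Q$. The length of side $j$ is $e^{-S_j(n)}$, where $S_j(n)$ is a sum of $n$
independent bounded terms with mean $\chi_j$. An interval of length $s$ meets at most
$3\max(1,s/\delta)$ bins. So if a random variable $W$ determines the projection of the level-$n$ box
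on axis $j$, then
\begin{equation}
H_\delta(Y_j\mid W)\le\ln3+\bigl\langle(L-S_j(n))_+\bigr\rangle\le(L-n\chi_j)_++O(1+\sqrt n).
\label{box}
\end{equation}

Next put $n'=\lfloor L/\chi_m\rfloor$ and fix $\epsilon>0$. Call a level-$n'$ box {\it good} if all
its sides are at least $\delta^{1+\epsilon}$. The probability of a bad box tends to zero. A good box
that meets a bin contains a cube of side $\delta^{1+\epsilon}$ lying within the concentric cube of
side $3\delta$. Hence at most $3^m\delta^{-m\epsilon}$ good boxes meet any bin. Given the bin, the
entropy of the word $w=\omega_1\dots\omega_{n'}$ is therefore at most
$\ln2+m\ln3+m\epsilon L+\mathrm{Prob(bad)}\,n'\ln K$. Since $\epsilon$ is arbitrary, the chain
rule gives
\begin{equation}
H_\delta(Y)=n'h+H_\delta(Y\mid w)+o(L),\qquad\text{and so}\qquad D_I\ge m+h/\chi_m . \label{split}
\end{equation}

For $m=1$, Eq.~(\ref{box}) makes $H_\delta(Y\mid w)=o(L)$. Thus $D_I=1+h/\chi_1=D_{KY}$ for every
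sequence of meshes. For $N2$ this is 1.73368, and 1.7415 cannot be a limiting value.

The area-wise value is a different quantity. After $n$ iterations of $N2$ an initially uniform
density is constant on bins of width $3^{-n}$, and its Gibbs entropy is $-n(\chi_1-h)$. Its binned
entropy in $y$, divided by $n\ln3$, is $1-(\chi_1-h)/\ln3=0.78969$. The steady state gives
$1-(\chi_1-h)/\chi_1$ instead. The two expressions agree when $\chi_1=\ln3$, as happens for the map
$N3$ of Reference~\onlinecite{HH}.

Now let $m=2$, and let $d_1$ be the information dimension of $Y_1$. By Eq.~(\ref{box}),
$H_\delta(Y_2\mid w)=o(L)$. Given $w$, the coordinate $Y_1$ is a shifted copy of itself scaled by
$e^{-S_1(n')}$. Shifting a one-dimensional mesh changes the entropy by at most $\ln2$. Hence
$H_\delta(Y_1\mid w)=d_1(L-n'\chi_1)+o(L)$, and Eq.~(\ref{split}) becomes
\begin{equation}
D_I=2+h/\chi_2+(1-\chi_1/\chi_2)\,d_1 . \label{ly}
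\end{equation}

\section{Corners Force the Formula to Fail}

Let $\kappa$ be the number of indices with $\chi_j=\chi_m$, and suppose $\kappa<m$. Call the
remaining axes $1,\dots,m-\kappa$ the {\it weak} axes. Let $G_n$ be the map that
$F_{\omega_1}\circ\cdots\circ F_{\omega_n}$ induces on the weak coordinates. The entropy $H(G_n)$ is
subadditive in $n$, so it has a rate
$$
g=\lim_{n\to\infty}H(G_n)/n=\inf_n H(G_n)/n\le h .
$$

Choose any weak axis $k$ and put $n=\lfloor L/\chi_k\rfloor\ge n'$. Let $W$ record two things: the
first $n'$ labels, and the map induced on the weak coordinates by the next $n-n'$ steps. Then
$H(W)=n'h+(n-n')g+o(L)$. The variable $W$ determines the level-$n$ projections on the weak axes and
the level-$n'$ projections on the others. Summing Eq.~(\ref{box}) over the axes gives
$H_\delta(Y\mid W)\le L\sum_{l<k}(1-\chi_l/\chi_k)+o(L)$. Therefore
\begin{equation}
D_I\le m+\frac h{\chi_m}+g\Bigl(\frac1{\chi_k}-\frac1{\chi_m}\Bigr)
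+\sum_{l<k}\Bigl(1-\frac{\chi_l}{\chi_k}\Bigr). \label{cover}
\end{equation}
The Kaplan-Yorke index of Eq.~(\ref{ky}) is a weak axis exactly when $D_{KY}\le2m-\kappa$. In that
case we may use it in Eq.~(\ref{cover}) and subtract:
\begin{equation}
D_{KY}-D_I\ge(h-g)\,(1/\chi_k-1/\chi_m). \label{gap}
\end{equation}

So the formula would require $g=h$. A tiling never allows this. For each vertex $v$ of the weak cube
$[0,1]^{m-\kappa}$ consider the face $E_v=\{v\}\times[0,1]^\kappa$ of $Q$. The panels cover $E_v$.
No single panel does, because all sides are shorter than one. Thus at least two panels $a$ and $b$
meet $E_v$. On the weak coordinates $F_a$ and $F_b$ are diagonal and both fix $v$, so they commute.

The words $ab$ and $ba$ then have the same probability $p_ap_b$ and give the same $G_2$. Merging
them lowers the entropy by $2p_ap_b\ln2$. Let $\Pi>0$ be the sum of $p_ap_b$ over all unordered
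pairs of distinct panels that meet a common face $E_v$. We obtain
\begin{equation}
g\le H(G_2)/2\le h-\Pi\ln2 . \label{pi}
\end{equation}
Equations (\ref{gap}) and (\ref{pi}) prove our first result.

\medskip
\noindent{\bf Result 1.} {\it For every tiling and every pairing with $D_{KY}\le2m-\kappa$,
$$
D_{KY}-D_I\ \ge\ \Pi\,\ln2\,\Bigl(\frac1{\chi_k}-\frac1{\chi_m}\Bigr)\ >\ 0 .
$$
In particular, if $m\ge2$ and the most negative exponent is simple, the Kaplan-Yorke formula fails
whenever it predicts a dimensionality loss of one or more.}
\medskip

Four panels suffice for an example. Divide the square into two rows at height $c$. Cut the lower row
at $t$ and the upper row at $s$, and pair diagonally opposite panels. For $(t,s,c)=(1/5,1/4,1/20)$
the lower left, lower right, upper left, and upper right panels have probabilities 0.7125, 0.2375,
0.04, and 0.01. Then $h=0.7578$, $\chi_1=1.2581$, $\chi_2=2.8485$, and $\Pi=0.030875$, so that
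$$
D_{KY}=2.602,\qquad D_I<2.593 .
$$
The hypothesis of Result 1 continues to hold when the cuts are moved slightly.

The threshold loss of one cannot be lowered. Take the product of $m-1$ planar equilibrium maps, each
cut at $1/2$, with one planar map whose two panels, cut at a small $c$, are paired to each other.
Dimensions add for a product, and Section IV gives
$D_I=D_{KY}=2m-1-[c\ln c+(1-c)\ln(1-c)]/\chi_m$. The loss tends to one as $c\to0$.

Reflecting or turning the panels does not rescue the formula. Suppose each $F_i$ may also reverse and
permute the axes. The axis that feeds side $j$ then follows a doubly stochastic Markov chain,
irreducible on an orbit of the permutations. So $S_j(n)/n$ converges to the orbit average, which is
now the exponent $\chi_j$. The weak axes form a union of orbits, and Eq.~(\ref{gap}) follows as
before. At least $(\max r_{ij})^{-n}$ level-$n$ boxes meet $E_0$. For these boxes $G_n$ is fixed by a
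signed permutation and the side lengths, which take only polynomially many values. For large $n$ two
words must give the same $G_n$. Hence $g<h$ and again $D_I<D_{KY}$. From here on we return to
increasing diagonal maps.

\section{How Large the Failure Can Be}

Equation (\ref{ky}) with $k$ replaced by $m$, together with Eq.~(\ref{split}), shows that
$D_{KY}-D_I<m-1$ for $m\ge2$. We now construct maps that approach this limit.

Put $A=2^{m-1}$. Slice $Q$ across its last axis into $A$ thin layers of thickness $\eta$ and one
thick layer. Halve every layer along each of the other axes, so that each layer has $A$ panels. Each
thin layer has one panel meeting the edge $E_0$, which we call its corner panel. Pair the $A$ corner
panels with the $A$ panels of the thick layer, and pair every other panel with itself.

The corner panels have equal probabilities, and all the other panels together have probability
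$P=A\eta$. We have $\chi_1=\dots=\chi_{m-1}=\ln2$. As $\eta\to0$ we also have $h\to(m-1)\ln2$ and
$\chi_m\to\infty$. Consequently $D_{KY}\to2m-1$.

With probability at least $1-nP$ the first $n$ labels are all corner labels. These commute on the
weak coordinates, so in that event $G_n$ takes at most $(n+1)^A$ values. Equation (\ref{cover}) with
$k=1$ now gives
$$
D_I\le m+\frac h{\chi_m}+\frac g{\chi_1},\qquad
g\le\frac{H(G_n)}n\le\frac{\ln2+A\ln(n+1)}n+nP\ln K .
$$
Choosing $n$ large and then $\eta$ small brings $D_I$ as close to $m$ as we please.

These bounds persist in every $K$-panel tiling whose panels are close enough to the ones described.
The corner panels still meet $E_0$, because a panel that left a facet of $Q$ would open a gap too
thin for any other panel to fill. The quantities $P$, $h$, $\chi_j$, and $D_{KY}$ vary continuously.

\medskip
\noindent{\bf Result 2.} {\it For every $m\ge2$ and $\epsilon>0$ there is a nonempty open set of
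time-reversible Baker Maps in $2m$ dimensions with $D_{KY}>2m-1-\epsilon$ and $D_I<m+\epsilon$.
The supremum of $D_{KY}-D_I$ over all the maps is exactly $m-1$.}

\section{The Exact Four-Dimensional Information Dimension from a Random Walk}

Let $m=2$. The {\it cuts} on an axis are the distinct endpoints, other than 0 and 1, of the panels'
projections on that axis. Moving the cuts without changing their order, with $\sigma$ fixed, produces
a {\it family} of maps. Every map belongs to one family. ``Almost every'' refers to Lebesgue measure
on the cuts within a family. For almost every map the cuts are algebraically independent over the
rationals.

Let $t_1<t_2<\cdots$ be the cuts on axis 1. Call each distinct projection $I=[\alpha,\beta]$ of a
panel on this axis a {\it letter}. It acts by $f_I(z)=\alpha+(\beta-\alpha)z$. Its probability $q_I$
is the sum of $p_i$ over the panels with that projection. A letter is {\it left} if $\alpha=0$,
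{\it right} if $\beta=1$, and {\it interior} otherwise. In this Section $G_n$ and $g$ refer to axis 1,
even if $\chi_1=\chi_2$.

We need one external theorem, proved in a 2026 OpenAI preprint\cite{OAI} following Hochman's
work\cite{Hoch}; see also Reference~\onlinecite{KK}. {\it For any finite set of invertible affine
contractions of the line, used with positive probabilities, the stationary measure has Hausdorff
dimension $\min(1,g/\chi)$. Here $g$ is the entropy rate of the composed maps and $\chi$ is the mean
logarithmic contraction. No separation is required.} For these measures the Hausdorff and information
dimensions coincide\cite{FH,Young}, so
\begin{equation}
d_1=\min(1,\,g/\chi_1). \label{d1}
\end{equation}

It remains to find $g$. Left letters commute with one another, and so do right letters. Since there
can be more letters than cuts, further coincidences might be expected. We claim that there are none:

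\begin{quote}
{\it If the $t_a$ are algebraically independent, two words give the same map only if they differ by
reordering within maximal runs of left letters and within maximal runs of right letters.}
\end{quote}

The proof is a ping-pong argument for the {\it inverse} maps. These become contractions when the
cuts are sent to infinity. By independence we may treat the $t_a$ as indeterminates. For a rational
function $z(t)$ write $z^\infty=\lim_{\lambda\to\infty}z(\lambda t)$ when this limit is a finite
rational function. If $z^\infty$ exists, the inverse letters act as follows:
$$
\begin{array}{lll}
I=[0,t_b]: & f_I^{-1}(z)=z/t_b, & \text{with limit } 0;\\[2pt]
I=[t_a,1]: & f_I^{-1}(z)=1-(1-z)/(1-t_a),\quad & \text{with limit } 1;\\[2pt]
I=[t_a,t_b]:\quad & f_I^{-1}(z)=(z-t_a)/(t_b-t_a), & \text{with limit } t_a/(t_a-t_b).
\end{array}
$$
For a word $w=I_1\dots I_n$ put
$$
z_w=(f_{I_1}\circ\cdots\circ f_{I_n})^{-1}(1/2)=f_{I_n}^{-1}\bigl(z_{I_1\dots I_{n-1}}\bigr).
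$$
By induction $z_w^\infty$ exists. It equals $1/2$ for the empty word, and otherwise it is the listed
limit for the last letter. The values $1/2$, $0$, $1$, and $t_a/(t_a-t_b)$ with $a<b$ are all
different. So the map of a word reveals whether the word is empty and, if not, which of three cases
holds.

[1] The last letter is interior. Then $z_w^\infty$ identifies it.

[2] The word is $u$ followed by a maximal run of left letters $[0,t_{b_1}],\dots,[0,t_{b_\ell}]$.
Then $z_w=z_u/(t_{b_1}\cdots t_{b_\ell})$. The leading term of $z_w(\lambda t)$ has coefficient
$$
\rho/(t_{b_1}\cdots t_{b_\ell}),\qquad \rho=z_u^\infty\in\{1/2,\ 1,\ t_a/(t_a-t_b)\}.
$$
No two distinct values of $\rho$ have a ratio equal to plus or minus a quotient of monomials. Indeed,
the prime factor $t_a-t_b$ identifies an interior letter, and the factor 2 separates the other two
values. So the leading term determines $\rho$, and then the monomial $t_{b_1}\cdots t_{b_\ell}$.
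This is the run, up to order.

[3] The word is $u$ followed by a maximal run of right letters $[t_{a_1},1],\dots,[t_{a_\ell},1]$.
The leading coefficient of $1-z_w$ is
$$
(-1)^\ell\rho/(t_{a_1}\cdots t_{a_\ell}),\qquad \rho=1-z_u^\infty\in\{1/2,\ 1,\ t_b/(t_b-t_a)\}.
$$
The argument of case [2] again determines the run up to order.

Two words with the same map therefore end in the same interior letter, or in the same run up to
order. Cancelling that ending and repeating proves the claim.

For independent cuts, knowing $G_n$ is thus equivalent to knowing two things. The first is the
{\it pattern}, which is the word with each left letter replaced by a symbol 0 and each right letter by
a symbol 1. The second is the number of times each letter occurs in each maximal run.

Let $P_0$ and $P_1$ be the total probabilities of left and right letters. Both lie strictly between
0 and 1. The entropy of the pattern, per step, is
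$$
h_0=-P_0\ln P_0-P_1\ln P_1-\sum_{I\ \rm interior}q_I\ln q_I .
$$
Given the pattern, the counts in different runs are independent multinomial variables. Let
$M_e(\ell)$ be the entropy of the multinomial distribution with $\ell$ trials and probabilities
$q_I/P_e$, where $I$ ranges over the left letters for $e=0$ and the right letters for $e=1$.

Away from the ends of the word, a maximal run of type $e$ and length $\ell$ starts at a given position
with probability $(1-P_e)^2P_e^\ell$. At every position this probability is at most $P_e^\ell$, and
$M_e(\ell)\le\ell\ln K$. By dominated convergence $H(G_n)/n$ tends to
\begin{equation}
g^*=h_0+\sum_{e=0,1}(1-P_e)^2\sum_{\ell\ge1}P_e^\ell\,M_e(\ell). \label{gstar}
\end{equation}
For arbitrary cuts $G_n$ is still a function of the pattern and the counts, so $g\le g^*$. The
argument for Eq.~(\ref{pi}) applies to the pattern and counts as well, and gives $g^*<h$.
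Equations (\ref{ly}), (\ref{d1}), and (\ref{gstar}) now combine as follows.

\medskip
\noindent{\bf Result 3.} {\it Every four-dimensional map satisfies
\begin{equation}
D_I\ \le\ 2+\frac h{\chi_2}+\Bigl(\frac1{\chi_1}-\frac1{\chi_2}\Bigr)\min(g^*,\chi_1). \label{main}
\end{equation}
Equality holds whenever the cuts on axis 1 are algebraically independent, and hence for almost every
map in every family.}
\medskip

The Kaplan-Yorke dimension is the right side of Eq.~(\ref{main}) with $h$ in place of $g^*$.
Since $g^*<h$, we have a complete test for almost every map: {\it the Kaplan-Yorke formula holds
if and only if $\chi_1=\chi_2$ or $g^*\ge\chi_1$.}

\section{Well-Behaved Maps Near Equilibrium}

Call a tiling of the square {\it columnar} if its letters have disjoint interiors, so that the panels
stand in columns over axis 1. We compare $g^*$ with $\chi_1=-\sum_Iq_I\ln|I|$.

At equilibrium each $p_i$ is the area of its own panel. Then $q_I=|I|\,c_I$, where $c_I\le1$ is the
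total height of the panels with projection $I$. The heights $c_I$ add up to one over the left letters,
and also over the right letters. Substitution gives
$$
h_0-\chi_1=\sum_{I\ \rm left}q_I\ln\frac{q_I/P_0}{c_I}
+\sum_{I\ \rm right}q_I\ln\frac{q_I/P_1}{c_I}
+\sum_{I\ \rm interior}q_I\ln\frac1{c_I}.
$$
The first two sums are positive multiples of relative entropies, and the third is nonnegative term by
term. Hence $g^*\ge h_0\ge\chi_1$.

If there are two left letters or two right letters, Eq.~(\ref{gstar}) gives $g^*>h_0$. If some interior
letter has $c_I<1$, then $h_0>\chi_1$. In the only remaining case every $c_I$ equals one, and the
tiling is columnar. So $g^*>\chi_1$ at every noncolumnar equilibrium. The series (\ref{gstar})
converges locally uniformly, so this inequality persists nearby in the family.

For a columnar tiling, in or out of equilibrium, there is one left letter and one right letter. Thus
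$g^*=-\sum_I q_I\ln q_I$. The lengths $|I|$ add up to one, so Gibbs' inequality gives $g^*<\chi_1$
unless $q_I=|I|$ for all $I$. If $g^*<\chi_1$ and $\chi_1<\chi_2$, Eq.~(\ref{main}) gives
$D_I<D_{KY}$. If $q_I=|I|$ for all $I$, then $Y_1$ is uniform and $h>g^*=\chi_1$, so Eq.~(\ref{ly})
gives $D_I=D_{KY}$.

\medskip
\noindent{\bf Result 4.} {\it Consider a four-dimensional equilibrium map with $\chi_1<\chi_2$. If
its tiling is not columnar, then $D_I=D_{KY}$ for almost every nearby map in its family. If its tiling
is columnar, a nearby map in the family has $D_I=D_{KY}$ only when each column's probability equals
its width, and otherwise has $D_I<D_{KY}$.}
\medskip

The four-panel family of Section V contains the noncolumnar equilibrium $(t,s,c)=(1/4,3/4,1/2)$, where
$\chi_1=0.5623$ and $\chi_2=\ln2$. That one family therefore has a region of positive measure where
Kaplan and Yorke are exactly right and an open region where they are always wrong.

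\section{Conclusions and Discussion}

For linear, space-filling, time-reversible Baker Maps the status of the Kaplan-Yorke formula is now as
follows. [1] In two dimensions it always holds, as was known. [2] In four or more dimensions it
always fails once the predicted dimensionality loss reaches the multiplicity of the most negative
exponent. [3] Its error can come arbitrarily close to $m-1$ on open sets of maps. [4] In four
dimensions its replacement is Eq.~(\ref{main}), an upper bound that is attained almost everywhere.
This decides the question for almost every four-dimensional map, at any level of dissipation.

Results 1 and 2 and the inequality in Eq.~(\ref{main}) rest only on the elementary estimates given
here. The equality in Result 3, and with it the noncolumnar part of Result 4, uses the theorem of
Reference~\onlinecite{OAI}. For $m\ge3$ we have not found the exact dimension, nor decided the
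question for small dimensionality losses.

The mechanism depends on the cube being filled and on the steps being linear. Our results therefore do
not contradict Kaplan and Yorke's conjecture for typical smooth systems. Nor do they settle the
discrepancies reported for four-dimensional thermostatted flows\cite{HH,HHT}. They do show that
linearity, ergodicity, time reversibility, and a generic choice of panels are together not enough to
justify reading an information dimension from a Lyapunov spectrum.

\begin{thebibliography}{99}

\bibitem{HHP} B. L. Holian, W. G. Hoover, and H. A. Posch, Phys. Rev. Lett. {\bf 59}, 10 (1987).

\bibitem{KY} J. L. Kaplan and J. A. Yorke, ``Chaotic Behavior of Multidimensional Difference
Equations'', Lecture Notes in Mathematics {\bf 730}, 204 (Springer, Berlin, 1979).

\bibitem{loss} W. G. Hoover {\it et al.}, ``Remarks on NonHamiltonian Statistical Mechanics: Lyapunov
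Exponents and Phase-Space Dimensionality Loss'', arXiv:nlin/0205040.

\bibitem{HH} W. G. Hoover and C. G. Hoover, ``Random Walk Equivalence to the Compressible Baker Map and
the Kaplan-Yorke Approximation to Its Information Dimension'', arXiv:1909.04526. See also
arXiv:1910.12642.

\bibitem{HP} W. G. Hoover and H. A. Posch, Chaos {\bf 8}, 366 (1998).

\bibitem{FH} D.-J. Feng and H. Hu, ``Dimension Theory of Iterated Function Systems'', Commun. Pure Appl.
Math. {\bf 62}, 1435 (2009).

\bibitem{Young} L.-S. Young, ``Dimension, Entropy and Lyapunov Exponents'', Ergodic Theory Dynam.
Systems {\bf 2}, 109 (1982).

\bibitem{FOY} J. D. Farmer, E. Ott, and J. A. Yorke, Physica D {\bf 7}, 153 (1983).

\bibitem{JPS} T. Jordan, M. Pollicott, and K. Simon, Commun. Math. Phys. {\bf 270}, 519 (2007).

\bibitem{Rap} A. Rapaport, ``The Exact Overlaps Conjecture for Diagonal Self-Affine Sets'',
arXiv:2612.02048.

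\bibitem{GH} M. Gr\"oger and B. R. Hunt, ``Coupled Skinny Baker's Maps and the Kaplan-Yorke
Conjecture'', arXiv:1303.0030.

\bibitem{LG} S. P. Lalley and D. Gatzouras, Indiana Univ. Math. J. {\bf 41}, 533 (1992).

\bibitem{Bar} B. B\'ar\'any, ``Dimension of the Generalized 4-Corner Set and Its Projections'', Ergodic
Theory Dynam. Systems {\bf 32}, 1190 (2012).

\bibitem{BS} B. B\'ar\'any and E. Szv\'ak, ``On the Dimension of Self-Similar Measures with Complicated
Overlaps'', Math. Nachr. {\bf 294}, 657 (2021).

\bibitem{BV} B. B\'ar\'any and M. Verma, ``Hausdorff Dimension of Self-Similar Measures and Sets with
Common Fixed Point Structure'', arXiv:2507.05835.

\bibitem{OAI} OpenAI, ``The Entropy-Rate Dimension Formula for Self-Similar Measures on the Line'',
preprint dated 24 September 2026, github.com/openai/math, result 148, main theorem.

\bibitem{Hoch} M. Hochman, Ann. of Math. {\bf 180}, 773 (2014).

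\bibitem{KK} S. Kittle and C. Kogler, ``The Exact Overlaps Conjecture for Self-Similar Measures on the
Real Line'', arXiv:2610.10511.

\bibitem{HHT} W. G. Hoover, C. G. Hoover, and K. P. Travis, ``Information Dimensions of Simple
Four-Dimensional Flows'', Comput. Methods Sci. Technol. {\bf 29}, 21 (2023).

\end{thebibliography}

\end{document}
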